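\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\title[Odd order Chowla averages without entropy]{Odd order Chowla averages over rectangles without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda$ denote the Liouville function. We give a short proof of the theorem of Huo, Lian and Ouyang that, for even $k$,
\[
\lim_{\min\{M,N\}\to\infty}\frac1{MN}\sum_{m=1}^M\sum_{n=1}^N\lambda(m)\lambda(m+a_1n)\cdots\lambda(m+a_kn)=0.
\]
The Furstenberg system and the entropy decrement argument are replaced by one inequality of Tur\'an--Kubilius type, which follows from Cauchy--Schwarz by induction on the number of factors. The only result we quote is the prime number theorem.
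\end{abstract}

\maketitle

\section{Introduction}

The Liouville function $\lambda:\N\to\{-1,1\}$ is determined by $\lambda(1)=1$ and the rule $\lambda(pn)=-\lambda(n)$ for all primes $p$ and all $n\in\N$. Its translates are expected to behave like independent random signs.

\begin{conj}[Chowla]
For any $k\ge1$ distinct integers $h_1,\dots,h_k\ge0$,
\[
\sum_{m\le M}\lambda(m+h_1)\cdots\lambda(m+h_k)=o(M).
\]
\end{conj}

The problem becomes more accessible when the shifts are averaged too. Matom\"aki, Radziwi{\l}{\l} and Tao \cite{MRT15} showed that
\[
\sum_{h_1,\dots,h_k\le H}\Big|\sum_{m\le M}\lambda(m+h_1)\cdots\lambda(m+h_k)\Big|=o(H^kM)
\]
whenever $H\le M$ and $H\to\infty$. It is harder to average over a single line of shifts $h_j=a_jn$, $n\le N$. For $N=M$, cancellation follows from the work of Green, Tao and Ziegler \cite{GT10,GT12,GTZ12}, and for $N=M^\epsilon$ it is proved in \cite{MRTTZ23}. Frantzikinakis \cite{F18} asked about $\lambda(m)\lambda(m+n)\lambda(m+2n)$ when $M$ tends to infinity before $N$ does. For an odd number of factors, Huo, Lian and Ouyang \cite{HLO26} recently removed every restriction on the relative size of $M$ and $N$. Our purpose is to give a simpler proof of their result.

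\begin{theorem}\label{main theorem}
Let $k\ge2$ be even and let $0=a_0<a_1<\dots<a_k$ be integers. Then
\[
\lim_{\min\{M,N\}\to\infty}\frac1{MN}\sum_{m=1}^M\sum_{n=1}^N\prod_{j=0}^k\lambda(m+a_jn)=0.
\]
\end{theorem}

The main difficulty is to show that, for most primes $p$, the average hardly changes when $(m,n)$ is restricted to $p\Z^2$. In \cite{HLO26} this is done by running the entropy decrement argument of \cite{T16,TT18} on a Furstenberg system. We prove it directly in Proposition~\ref{TK}, which is the new ingredient of this paper. The concluding argument is shorter as well: three primes take the place of the continuous profile and the overlapping prime intervals of \cite{HLO26}.

We write $[N]=\{1,\dots,N\}$, and $\E_A\phi=\E_{x\in A}\phi(x)$ for the mean of $\phi$ over a nonempty finite set $A$. Set $\lambda(n)=1$ for $n\le0$. For $(m,n)\in\Z^2$ and a prime $p$, put
\[
F_\lambda(m,n)=\prod_{j=0}^k\lambda(m+a_jn),\qquad
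w_p(m,n)=p^2\mathbf 1_{p\mid m,\,p\mid n}-1.
\]
The proof has three steps.

\medskip
\noindent\textbf{Step 1: A Tur\'an--Kubilius estimate.}
We show that $F_\lambda$ is almost orthogonal to most of the weights $w_p$. The one-variable analogue holds for every bounded function, by Elliott's dual form of the Tur\'an--Kubilius inequality \cite[Chapter~4]{E79}. That argument fails in two variables, because the mean square of $w_p$ has order $p^2$ instead of $p$. However, each factor of $F_\lambda$ is constant along a family of parallel lines, and averaging along them brings the mean square down to $O(p)$. Cauchy--Schwarz then removes that factor, as in the generalized von Neumann theorem (see \cite{GT10}), and leaves a sum over pairs of primes $p,q$. The terms with $p=q$ are bounded trivially. In the other terms, fixing the residue class modulo $q$ gives back the original problem with one factor fewer.

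\medskip
\noindent\textbf{Step 2: A discrete scale function.}
Let $f(t)$, $t\in\N$, be a limit of the averages of $F_\lambda$ over rectangles shrunk by the factor $t$. Since $k+1$ is odd, Step~1 gives $f(tp)\approx-f(t)$ for most $p$. This step follows \cite{HLO26}, except that integer values of $t$ suffice.

\medskip
\noindent\textbf{Step 3: Three primes.}
We find primes $q,p,p'$ with $p'/(qp)$ close to $1$ and
\[
f(1)\approx-f(q)\approx f(qp)\approx f(p')\approx-f(1).
\]
Hence $f(1)=0$. Primes are played against products of two primes in this way by Tao and Ter\"av\"ainen \cite{TT18}, and in the proofs of the prime number theorem by McNamara \cite{M21} and Richter \cite{R21}. The version with three individual primes appears in \cite{M21}.

\section{Preliminaries on averages over rectangles}

A \emph{rectangle} is a product $R=I\times J$ of two nonempty finite intervals of integers. We write $R\to\infty$ when $\min\{|I|,|J|\}\to\infty$, the position of $R$ being arbitrary. All $o(1)$ terms refer to this limit. The next two formulas hold uniformly for all functions $\phi$ on $\Z^2$ that are bounded by a given constant.

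For fixed $u\in\Z^2$, the sets $R$ and $R+u$ differ in $o(|R|)$ points, so
\begin{equation}\label{shift}
\E_{x\in R}\phi(x+u)=\E_R\phi+o(1).
\end{equation}
Next, fix $q\in\N$ and a set $B$ of representatives for $\Z^2/q\Z^2$. For $b\in B$, the set $R_b=\{y\in\Z^2:qy+b\in R\}$ is a rectangle with sides $|I|/q+O(1)$ and $|J|/q+O(1)$. Thus $R_b\to\infty$, and
\begin{equation}\label{split}
\E_R\phi=\E_{b\in B}\E_{y\in R_b}\phi(qy+b)+o(1).
\end{equation}
On any set of representatives for $\Z^2/p\Z^2$, the function $w_p$ has mean $0$ and $|w_p|$ has mean at most $2$. So \eqref{split} gives
\begin{equation}\label{means}
\E_Rw_p=o(1),\qquad \E_R|w_p|\le2+o(1).
\end{equation}

Finally, for $0\le r\le k+1$ let $\cF_r$ be the class of all functions
\[
F(m,n)=\prod_{j=0}^{r-1}g_j(m+a_jn),\qquad g_j:\Z\to[-1,1].
\]
Then $\cF_0=\{1\}$ and $F_\lambda\in\cF_{k+1}$. Each class $\cF_r$ is closed under pointwise products and under the substitutions $F(y)\mapsto F(qy+b)$ with $q\in\N$, $b\in\Z^2$.

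\section{A Tur\'an--Kubilius estimate for products}

\begin{prop}\label{TK}
Fix a finite set $\cP$ of primes and a number $L\ge1$ with $\sum_{p\in\cP}1/p\le L$. For $0\le r\le k+1$,
\begin{equation}\label{TK bound}
\sum_{p\in\cP}\frac1p\,|\E_R\,w_pF|\le3L^{1-2^{-r}}+o(1)
\end{equation}
as $R\to\infty$, uniformly for $F\in\cF_r$.
\end{prop}

\begin{proof}
We induct on $r$, for all $\cP$ and $L$ simultaneously. The case $r=0$ follows from \eqref{means}. Assume the assertion for some $r\le k$, and put
\[
K=3L^{1-2^{-r}}\ge3,\qquad Q=\prod_{p\in\cP}p,\qquad v=(-a_r,1).
\]
Let $F\in\cF_{r+1}$, and let $S$ be the left side of \eqref{TK bound}. Below, $p$ and $q$ range over $\cP$. Every function that occurs is bounded in terms of $\cP$ alone, so the error terms are uniform in $F$.

\medskip
\noindent\textbf{Step 1: Removing one factor.}
Write $F=gG$, where $G\in\cF_r$ and $g(m,n)=g_r(m+a_rn)$. Define
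\[
A_p(x)=\E_{h\in[Q]}\,w_p(x+hv)G(x+hv).
\]
Since $g(x+v)=g(x)$, formula \eqref{shift} gives $\E_R\,w_pF=\E_R\,gA_p+o(1)$. Hence
\[
S=\E_R\Big(g\sum_p\frac{c_pA_p}p\Big)+o(1)
\]
for suitable signs $c_p=\pm1$. As $|g|\le1$, Cauchy--Schwarz yields
\begin{equation}\label{CS}
S^2\le\sum_{p,q}\frac1{pq}\,|\E_R\,A_pA_q|+o(1).
\end{equation}

\medskip
\noindent\textbf{Step 2: Equal primes.}
The second coordinate of $v$ is $1$, so for each $x$ at most $Q/p$ values of $h\in[Q]$ satisfy $x+hv\in p\Z^2$. Thus $|A_p|\le p+1$ everywhere. Also $\E_R|A_p|\le2+o(1)$, by \eqref{shift} and \eqref{means}. The terms of \eqref{CS} with $p=q$ therefore contribute at most
\[
\sum_p\frac{2(p+1)}{p^2}+o(1)\le3L+o(1)\le KL+o(1).
\]

\medskip
\noindent\textbf{Step 3: Distinct primes.}
Expanding $A_pA_q$ and using \eqref{shift}, we get
\[
\E_R\,A_pA_q=\E_{h,h'\in[Q]}\,C_{p,q}\big((h'-h)v\big)+o(1),
\]
where
\[
C_{p,q}(u)=\E_{x\in R}\,w_p(x)w_q(x+u)G(x)G(x+u).
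\]
Fix $q$ and $u=(h'-h)v$, and apply \eqref{split} with the representatives $B=(Q/q)\cdot[q]^2$ of $\Z^2/q\Z^2$. Each $b\in B$ is divisible by every $p\ne q$, so for these $p$
\[
w_p(qy+b)=w_p(y),\qquad w_q(qy+b+u)=w_q(b+u).
\]
The function $G_b(y)=G(qy+b)G(qy+b+u)$ belongs to $\cF_r$ and does not depend on $p$. By the induction hypothesis for $\cP\setminus\{q\}$, with the same $L$,
\[
\begin{aligned}
\sum_{p\ne q}\frac1p\,|C_{p,q}(u)|
&\le\E_{b\in B}\,|w_q(b+u)|\sum_{p\ne q}\frac1p\,|\E_{R_b}\,w_pG_b|+o(1)\\
&\le2K+o(1).
\end{aligned}
\]
Average over $h,h'$ and sum over $q$ with weight $1/q$. This shows that the terms of \eqref{CS} with $p\ne q$ contribute at most $2KL+o(1)$.

\medskip
Altogether $S^2\le3KL+o(1)=9L^{2-2^{-r}}+o(1)$. Taking square roots gives \eqref{TK bound} for $r+1$.
\end{proof}

\section{Constructing a discrete scale function}\label{Sec: scale}

Let $M_\ell,N_\ell\to\infty$ be sequences of positive integers. For $t\in\N$ put
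\[
R_\ell(t)=\{(m,n)\in\N^2:m\le M_\ell/t,\ n\le N_\ell/t\}.
\]
For fixed $t$ we have $R_\ell(t)\to\infty$ and $|R_\ell(t)|\sim M_\ell N_\ell/t^2$. By a diagonal argument, we may pass to a subsequence along which
\[
f(t)=\lim_{\ell\to\infty}\E_{R_\ell(t)}F_\lambda
\]
exists for all $t\in\N$.

\begin{lem}\label{scale lemma}
The function $f$ has the following properties.
\begin{enumerate}
\item[(i)] If $s\le t$, then $|f(s)-f(t)|\le2(1-s^2/t^2)$.
\item[(ii)] For each $t\in\N$ and $\epsilon>0$, the set
\[
\cE_\epsilon(t)=\{p\text{ prime}:|f(t)+f(tp)|>\epsilon\}
\]
has a finite sum of reciprocals.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The rectangle $R_\ell(t)$ occupies a proportion $\alpha_\ell\to s^2/t^2$ of $R_\ell(s)$. Since $|F_\lambda|\le1$, the two averages differ by at most $2(1-\alpha_\ell)$.

(ii) We have $R_\ell(t)\cap p\Z^2=p\cdot R_\ell(tp)$. As $k+1$ is odd, $F_\lambda(px)=-F_\lambda(x)$ for $x\in\N^2$. Therefore, as $\ell\to\infty$,
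\[
\E_{R_\ell(t)}\,w_pF_\lambda
=-\frac{p^2|R_\ell(tp)|}{|R_\ell(t)|}\,\E_{R_\ell(tp)}F_\lambda-\E_{R_\ell(t)}F_\lambda
\longrightarrow-f(tp)-f(t).
\]
Suppose that $\cP\subset\cE_\epsilon(t)$ is finite and $L=\sum_{p\in\cP}1/p\ge1$. Proposition~\ref{TK} with $r=k+1$ gives $\epsilon L\le3L^{1-2^{-k-1}}$. So $L\le(3/\epsilon)^{2^{k+1}}$, a bound independent of $\cP$.
\end{proof}

\section{Three primes force the limit to vanish}

Let $p_i$ be the $i$th prime. We use the prime number theorem in the form $p_i\sim i\log i$. It implies that $\sum_i1/p_i=\infty$ and that, for each fixed $q\in\N$,
\begin{equation}\label{PNT}
p_{qi}\sim qp_i\qquad(i\to\infty).
\end{equation}

\begin{prop}\label{vanishing}
The function $f$ of Section~\ref{Sec: scale} satisfies $f(1)=0$.
\end{prop}

\begin{proof}
Let $\epsilon>0$. By Lemma~\ref{scale lemma}(ii) we can fix a prime $q\notin\cE_\epsilon(1)$. By the same statement and \eqref{PNT}, both series
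\[
\sum_{i:\ p_i\in\cE_\epsilon(q)}\frac1{p_i}
\qquad\text{and}\qquad
\sum_{i:\ p_{qi}\in\cE_\epsilon(1)}\frac1{p_i}
\]
converge. Hence infinitely many indices $i$ occur in neither of them. For these $i$,
\[
\begin{aligned}
2|f(1)|&\le|f(1)+f(q)|+|f(q)+f(qp_i)|\\
&\qquad+|f(qp_i)-f(p_{qi})|+|f(p_{qi})+f(1)|\\
&\le3\epsilon+|f(qp_i)-f(p_{qi})|.
\end{aligned}
\]
The last term tends to zero as $i\to\infty$, by \eqref{PNT} and Lemma~\ref{scale lemma}(i). Thus $2|f(1)|\le3\epsilon$ for every $\epsilon>0$.
\end{proof}

\section{Completion}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Take any sequences $M_\ell,N_\ell\to\infty$. Along the subsequence chosen in Section~\ref{Sec: scale}, the averages $\E_{[M_\ell]\times[N_\ell]}F_\lambda$ converge to $f(1)$, which is zero by Proposition~\ref{vanishing}. So no such sequence of averages stays bounded away from zero, and the theorem follows.
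\end{proof}

\end{document}
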